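\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\he}{\hat{\mathbf{e}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Stable exponential decomposition from moments\\ in any number of variables}
\author{Claude}
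\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the approximation of a multivariate series by short sums of exponentials when its Hankel matrix is close to a matrix of rank $r$. Errors are measured in the Fock norm. No bound depends on the number of variables, the separation of the frequencies or their multiplicities.

We first show that a Hankel operator has a large norm if and only if its symbol correlates with one exponential times a polynomial of logarithmic degree. This gives a Kronecker theorem for perturbed data: the error of the best rank $r$ approximation of the matrix is attained, up to $\delta$, by a polynomial-exponential series with polynomially many frequencies and weights of degree $O(\log (r/\delta))$.

We then show that a tensor of order $d$ is approximated by $(rp/\delta)^{O(p)}$ tensors of rank one as soon as $p=\lceil\log_2 d\rceil$ specific flattenings are close to rank $r$.

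Combining these results, we prove that a series of rank $r$, possibly with a polynomially small perturbation, is within $\delta$ of a sum of $(r/\delta)^{O(\log\log (r/\delta))}$ pure exponentials. The sum of the norms of the terms obeys the same bound, and for this sum the exponent $\log\log r$ is optimal. We give the corresponding statements for truncated moment sequences and sums of powers of linear forms.
\end{abstract}

\noindent{\bf AMS classification:} 47B35, 15A69, 30H20, 41A30

\tableofcontents

\section{Introduction}

Methods of Prony type replace a long list of measurements by a few frequencies and weights. They rest on one principle: the size of the shortest model can be read from the rank of a Hankel matrix. For exact data in several variables, this principle is the Kronecker theorem of \cite{Mou}. A series $\sigma$ has a Hankel operator of finite rank if and only if
\begin{equation}\label{eq:polexp}
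\sigma(\y)=\sum_{i}\omega_i(\y)\,\e_{\xi_i}(\y),\qquad \e_\xi(\y)=e^{\xi_1y_1+\cdots+\xi_ny_n},
\end{equation}
with finitely many polynomials $\omega_i$ and distinct points $\xi_i\in\C^n$. The rank is then the sum over $i$ of the dimension of the space spanned by $\omega_i$ and its derivatives.

Two difficulties appear when the theorem is applied. Measured moments never give a matrix of exactly small rank, and truncating its singular value decomposition destroys the Hankel structure. Moreover, one usually wants constant weights, that is, pure exponentials. Replacing a multiple point by a cluster of simple points creates large terms which nearly cancel. In several variables it is not even possible, in general, to do so with $r$ points \cite{IK}. These difficulties lead to the following problem.

\medskip
\noindent{\bf Stable decomposition from moments:} \emph{Given moments $\sigma_\alpha$ whose Hankel matrix is close to a matrix of rank $r$, approximate the series}
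\[
\sigma(\y)=\sum_{\alpha\in\mathbb{N}^n}\sigma_\alpha\frac{\y^\alpha}{\alpha!}
\]
\emph{by a sum of the form \eqref{eq:polexp}, in which the number of terms, the degrees of the weights and the sizes of the terms are controlled by $r$ and the accuracy alone.}
\medskip

We use the Fock norm $\|\sigma\|^2=\sum_\alpha|\sigma_\alpha|^2/\alpha!$. It is the Frobenius norm of the suitably scaled Hankel matrix. On forms of a given degree it is a multiple of the usual Euclidean norm of symmetric tensors. We call \emph{mass} of a decomposition the sum of the norms of its terms. A decomposition of moderate mass is insensitive to small relative errors in its coefficients.

\subsection{The problem in one variable}

In one variable, a series of rank $r$ is a limit of sums of $r$ exponentials, since its minimal recurrence polynomial is a limit of polynomials with simple roots. The mass of these sums may tend to infinity, as in $y=\lim_{h\to0}(e^{hy}-1)/h$. Taking $h$ of order $\delta$ gives accuracy $\delta$ with mass of order $1/\delta$. This is the kind of trade-off that we look for.

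For perturbed data, the model result is the theorem of Adamyan, Arov and Krein \cite{AAK}. On the Hardy space, and in operator norm, the best approximation of rank $r$ of a Hankel operator can be chosen to be a Hankel operator.

\subsection{Related work}

Multivariate Kronecker theorems for exact data are given in \cite{AC,Mou}. The obstacles to an Adamyan--Arov--Krein theory in several variables are examined in \cite{CS}. Hankel forms on the Fock space of a fixed $\C^n$ are studied in \cite{JPR}. In \cite{CC}, singular values of Hankel matrices give lower bounds on the number of exponentials needed to approximate a series. We are concerned with the converse direction.

For tensors, truncated singular value decompositions of flattenings give quasi-optimal approximations in the tensor train and hierarchical formats \cite{Gra,Ose}. Expanding such a format of order $d$ and rank $r$ into tensors of rank one can produce $r^{d-1}$ terms.

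Removing multiplicities is also studied in algebraic complexity. A form of degree $d$ which is a limit of sums of $r$ powers is a sum of $d\,4^r$ powers \cite{DGIJL}, and even of $d\,r^{O(\sqrt r)}$ powers \cite{Shp}. See \cite{DL} for a survey. These decompositions are exact but come with no bound on the mass. Our hypothesis, which concerns only Hankel matrices, is weaker.

We use three existing ideas. The heat flow computation of Lemma \ref{lem:heat} is a quantitative form of hypercontractivity for holomorphic functions \cite{Car,Jan}. The passage from a dual estimate to a short sum is Maurey's sampling argument \cite{Pis}. The multiplicativity of the spectral norm on conjugate pairs (Theorem \ref{thm:mult}) is due to \cite{Conj}, and we include a proof only for completeness. That proof uses a variant of the product test \cite{HM}, analyzed by conditioning in the manner of \cite{BH}. Inverse theorems for the closely related swap norm appear in \cite{BKLM}.

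\subsection{Contributions}

Let $\|\sigma\|=1$, let $\varepsilon_r(\sigma)$ be the Frobenius distance from the scaled Hankel matrix of $\sigma$ to the matrices of rank at most $r$, and put $N=r/\delta$.

Our main result is Theorem \ref{thm:main}. If $\varepsilon_r(\sigma)\le N^{-C}$, then $\sigma$ is within $\delta$ of a sum of pure exponentials whose length and mass are at most
\[
N^{C\log\log N}.
\]
Here $C$ is an absolute constant. In particular, this applies to every polynomial-exponential series of rank $r$, whatever its multiple points are. The bound on the mass is optimal up to the value of $C$ (Proposition \ref{prop:det}), by an example of Derksen \cite{Der}.

When the perturbation is not small, we allow polynomial weights. Theorem \ref{thm:aak} shows that every $\sigma$ is within $\varepsilon_r(\sigma)+\delta$ of a series with $N^{O(1)}$ frequencies and weights of degree $O(\log N)$. It follows from a characterization, with polynomial bounds, of the Hankel operators of large norm (Theorem \ref{thm:inverse}).

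The second ingredient of the main result concerns arbitrary tensors. Theorem \ref{thm:tensor} bounds the approximate tensor rank by means of $\lceil\log_2d\rceil$ flattenings, with an exponent $O(\log d)$ in place of $d-1$. Truncated moment sequences are treated in Corollary \ref{cor:trunc}.

These are approximation and existence theorems. They do not bound the exact Waring rank, and we do not claim efficient algorithms. We also leave open whether $N^{O(1)}$ pure exponentials suffice when the mass is unrestricted.

\section{Duality and Hankel operators}

Throughout, $C$ and the constants in $O(\cdot)$ are absolute. Hermitian products are linear in the first argument. For matrices, $\|\cdot\|$ is the Frobenius norm and $\|\cdot\|_\op$ the operator norm.

\subsection{Norms on series}

For $t>0$, let $\F_t$ be the Hilbert space of series with the product
\[
\ip{\sigma}{\rho}_t=\sum_\alpha \frac{t^{|\alpha|}}{\alpha!}\,\sigma_\alpha\overline{\rho_\alpha}.
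\]
It is the space of entire functions in $L^2(\gamma_t)$, where $\gamma_t$ is the complex Gaussian measure on $\C^n$ with $\E|z_i|^2=t$. We omit $t$ when the space is clear. We have $\|\e_\xi\|_t^2=e^{t|\xi|^2}$, and we write $\he_\xi=\e_\xi/\|\e_\xi\|_t$. The homogeneous component of degree $m$ of $\sigma$ is denoted $\sigma^{(m)}$.

The map $\Delta:\sigma\mapsto\sigma(\y+\y')$ is an isometry from $\F_{s+t}$ into $\F_s\otimes\F_t$. Testing on exponentials gives
\begin{equation}\label{eq:adj}
\Delta\he_\xi=\he_\xi\otimes\he_\xi,\qquad
\Delta^*(a\otimes b)(\y)=a\Big(\frac{s\y}{s+t}\Big)\,b\Big(\frac{t\y}{s+t}\Big).
\end{equation}
The operator $D_\xi\sigma=\he_\xi(\y)\,\sigma(\y-t\bar\xi)$ is unitary on $\F_t$. It maps $\he_\zeta$ to a unimodular multiple of $\he_{\xi+\zeta}$, and
\[
\Delta D_\xi=(D_\xi\otimes D_\xi)\Delta,\qquad (\partial_j-\xi_j)D_\xi=D_\xi\partial_j .
\]

\subsection{Hankel operators}

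\begin{definition}
The \emph{scaled Hankel matrix} of $\sigma\in\F_1$ is
\[
H_\sigma=\Big(\frac{2^{-|\alpha+\beta|/2}}{\sqrt{\alpha!\,\beta!}}\;\sigma_{\alpha+\beta}\Big)_{\alpha,\beta\in\mathbb{N}^n}.
\]
Its rank is the \emph{rank} of $\sigma$. We set $\varepsilon_r(\sigma)=\min\{\|H_\sigma-L\|:\operatorname{rank}L\le r\}$.
\end{definition}

The scaling does not change the rank. The matrix $H_\sigma$ lists the coordinates of $\Delta\sigma$ in the orthonormal monomial basis of $\F_{1/2}\otimes\F_{1/2}$. Hence $\|H_\sigma\|=\|\sigma\|$, and $D_\xi$ preserves its singular values. For $u\in\F_{1/2}$ we define $\sigma[u](\y)=\ip{\sigma(\y+\cdot)}{u}_{1/2}$, so that
\[
\ip{\sigma[u]}{v}=\ip{\Delta\sigma}{v\otimes u}=\ip{\Delta\sigma}{u\otimes v}.
\]
The best approximation of rank $r$ of $H_\sigma$ has trace norm at most $\sqrt r\,\|\sigma\|$. Therefore, for all $P\in\F_1$,
\begin{equation}\label{eq:corr}
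|\ip{\sigma}{P}|\le\sqrt r\,\|\sigma\|\,\|H_P\|_\op+\varepsilon_r(\sigma)\|P\|.
\end{equation}

We will obtain short decompositions from inequalities of this type by the following standard lemma.

\begin{lemma}\label{lem:maurey}
Let $\mathcal D$ be a set of unit vectors in a Hilbert space. Suppose that
\[
|\ip{f}{P}|\le \varepsilon\|P\|+K\sup_{x\in\mathcal D}|\ip{x}{P}|\qquad\text{for all }P.
\]
Then, for every $\delta>0$, the vector $f$ is within $\varepsilon+\delta$ of a combination of at most $\lceil4K^2/\delta^2\rceil$ elements of $\mathcal D$ with mass at most $K$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $f$ is within $\varepsilon+\delta/2$ of a finite sum $g=\sum c_ix_i$ with $K'=\sum|c_i|\le K$. Draw the vector $K'(c_i/|c_i|)x_i$ with probability $|c_i|/K'$. The mean of $m$ independent draws has expected squared distance at most $K^2/m$ from $g$.
\end{proof}

\subsection{Polynomial weights of small degree}

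Let $\mathcal E_{\xi,k}=\{\omega\,\e_\xi:\deg\omega\le k\}$, and let $\Pi_{\xi,k}$ be the orthogonal projection on this space. Notice that $\mathcal E_{\xi,k}=D_\xi\,\mathcal E_{0,k}$.

\begin{lemma}\label{lem:split}
Let $s,t\in[\frac14,\frac12]$ and $\sigma\in\F_{s+t}$. Then $\Delta\Pi_{\xi,l}\,\sigma\in\mathcal E_{\xi,l}\otimes\mathcal E_{\xi,l}$ and
\[
\|(\Pi_{\xi,k}\otimes1)\,\Delta\,(1-\Pi_{\xi,l})\sigma\|^2\le2^k(5/6)^l\,\|\sigma\|^2 .
\]
\end{lemma}

\begin{proof}
Using $D_\xi$, we may assume $\xi=0$. The first assertion is then clear. Put $p=s/(s+t)\ge1/3$. The component of bidegree $(i,m-i)$ of $\Delta\sigma$ has squared norm $\binom mi p^i(1-p)^{m-i}\|\sigma^{(m)}\|^2$. For $m>l$, the sum of these binomial factors over $i\le k$ is at most $2^k(1-p/2)^m\le2^k(5/6)^l$.
\end{proof}

\begin{definition}
The \emph{variance} of a non-zero polynomial $f\in\F_t$ is
\[
\Var_t(f)=\min_{\xi\in\C^n}\ \sum_{j=1}^n\|(\partial_j-\xi_j)f\|_t^2\,/\,\|f\|_t^2 .
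\]
\end{definition}

\begin{lemma}\label{lem:markov}
If $t\le1$ and $k\ge2\Var_t(f)$, there is a point $\xi$ such that $\|\Pi_{\xi,k}f\|_t^2\ge\frac12\|f\|_t^2$.
\end{lemma}

\begin{proof}
Take a minimizing $\xi$ and write $f=D_\xi g$. Then
\[
\Var_t(f)\|f\|^2=\sum_j\|\partial_jg\|^2=\sum_m\frac mt\|g^{(m)}\|^2\ge(k+1)\|(1-\Pi_{\xi,k})f\|^2 .\qedhere
\]
\end{proof}

\section{Hankel operators of large norm}

In this section, we describe the symbols whose Hankel operator has a large singular value. We deduce an approximation theorem with polynomial weights.

\subsection{An inverse theorem}

We write $\tau_zf=f(z+\cdot)$ and use the convention $\|f\|_0=|f(0)|$.

\begin{lemma}\label{lem:heat}
For a non-zero polynomial $f$ and $0\le s\le T/2$, let $F(s)=\E_{z\sim\gamma_s}\|\tau_zf\|_{T-2s}^4$. For $s<T/2$,
\[
F'(s)=-2\,\E_{z\sim\gamma_s}\big[\|\tau_zf\|_{T-2s}^4\,\Var_{T-2s}(\tau_zf)\big].
\]
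In particular, $F$ is non-increasing, from $F(0)=\|f\|_T^4$ to $F(T/2)=\E_{\gamma_{T/2}}|f|^4$.
\end{lemma}

\begin{proof}
The function $u(z,t)=\|\tau_zf\|_t^2=\E_{w\sim\gamma_t}|f(z+w)|^2$ is a polynomial in $z,\bar z,t$. It satisfies $\partial_tu=\mathcal Lu$, where $\mathcal L=\sum_j\partial_j\bar\partial_j$. Hence
\[
F'=\E\big[\mathcal L(u^2)-4u\,\mathcal Lu\big]=-2\,\E\Big[u\,\mathcal Lu-\sum_j|\partial_ju|^2\Big].
\]
As $\mathcal Lu=\sum_j\|\partial_j\tau_zf\|_t^2$ and $\partial_ju=\ip{\partial_j\tau_zf}{\tau_zf}_t$, the last bracket equals $u^2\Var_t(\tau_zf)$.
\end{proof}

\begin{theorem}\label{thm:inverse}
Let $P\in\F_1$ with $\|P\|\le1$ and $\|H_P\|_\op\ge\eta$, where $0<\eta\le\frac12$. There are $\xi\in\C^n$ and $k=O(\log(1/\eta))$ such that
\[
\|\Pi_{\xi,k}P\|\ge\eta^3/20 .
\]
\end{theorem}

\begin{proof}
It suffices to prove the bound $\eta^3/12$ for polynomials. The general case follows by applying it, with $0.9\eta$, to a long truncation of $P$.

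Let $s_1\ge\eta$ be the largest singular value of $H_P$. Choose polynomials $a,b$ of norm one in $\F_{1/2}$ with $P[b]=s_1a$ and $P[a]=s_1b$. By \eqref{eq:adj},
\[
\eta^2\le\|\Delta^*(a\otimes b)\|^2=\E_{\gamma_{1/4}}|ab|^2\le\big(\E_{\gamma_{1/4}}|a|^4\;\E_{\gamma_{1/4}}|b|^4\big)^{1/2}.
\]
Lemma \ref{lem:heat} with $T=\frac12$ gives $\E_{\gamma_{1/4}}|b|^4\le1$. So the function $F$ associated with $a$ and $T=\frac12$ satisfies $F(0)=1$ and $F\ge\eta^4$ on $[0,\frac14]$. Thus $-F'(s)/F(s)\le32\log(1/\eta)$ for some $s\in[0,\frac18]$.

Put $t=\frac12-2s\in[\frac14,\frac12]$, and consider the probability measure
\[
d\mu(z)=\|\tau_za\|_t^4\,d\gamma_s(z)/F(s).
\]
The mean of $\Var_t(\tau_za)$ under $\mu$ is at most $16\log(1/\eta)$. Lemma \ref{lem:heat} applied to $P$ with $T=1$ gives $\E_{\gamma_s}\|\tau_zP\|_{t+1/2}^4\le1$. Hence the set where $\|\tau_za\|_t<\frac\eta2\|\tau_zP\|_{t+1/2}$ has $\mu$-measure at most $1/16$. By Markov's inequality, there is a point $z$ with
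\[
\Var_t(\tau_za)\le64\log(1/\eta),\qquad\|\tau_za\|_t\ge\tfrac\eta2\,\|\tau_zP\|_{t+1/2}.
\]

Let $G=\tau_zP/\|\tau_zP\|_{t+1/2}$. Contracting $\Delta G\in\F_t\otimes\F_{1/2}$ with $b$ gives a multiple of $\tau_za$ of norm at least $\eta^2/2$. By Lemma \ref{lem:markov}, there are $\xi$, $k_0=O(\log(1/\eta))$ and a unit vector $p\in\mathcal E_{\xi,k_0}$ such that
\[
|\ip{\Delta G}{p\otimes b}|\ge\eta^2/3 .
\]
Choose $l=O(\log(1/\eta))$ with $2^{k_0}(5/6)^l\le(\eta^2/6)^2$. By Lemma \ref{lem:split}, we have $|\ip{\Delta\Pi_{\xi,l}G}{p\otimes b}|\ge\eta^2/6$, and therefore $\|\Pi_{\xi,l}b\|\ge\eta^2/6$.

Let $b'$ be the normalization of $\Pi_{\xi,l}b$. Then $|\ip{\Delta P}{b'\otimes a}|=s_1\|\Pi_{\xi,l}b\|\ge\eta^3/6$. Choose $k=O(\log(1/\eta))$ with $2^l(5/6)^k\le(\eta^3/12)^2$. A second application of Lemma \ref{lem:split} gives $\|\Pi_{\xi,k}P\|\ge\eta^3/12$.
\end{proof}

\begin{remark}
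The converse holds with polynomial bounds: $\|H_P\|_\op\ge2^{-k/2}\|\Pi_{\xi,k}P\|$. Indeed, reduce to $\xi=0$. If $\deg\omega\le k$, then $\omega=\Delta^*(a\otimes1)$ with $a(\y)=\omega(2\y)$, and $\|a\|_{1/2}\le2^{k/2}\|\omega\|_1$.
\end{remark}

\subsection{The decomposition with polynomial weights}

Theorem \ref{thm:inverse} leads to the following greedy construction.

\begin{algorithm}[Approximation with polynomial weights]\label{algo}\ \\
{\bf Input:} $\sigma\in\F_1$ with $\|\sigma\|=1$, an integer $r\ge1$ and $0<\delta\le\frac12$.
\begin{itemize}
\item[--] Set $W=\{0\}$ and $P=\sigma$.
\item[--] While $\|P\|>\varepsilon_r(\sigma)+\delta$: apply Theorem \ref{thm:inverse} to $P/\|P\|$ with $\eta=\delta/\sqrt r$, add the vector $\Pi_{\xi,k}P$ to $W$, and let $P$ be the component of $\sigma$ orthogonal to $W$.
\end{itemize}
{\bf Output:} the polynomial-exponential series $\sigma-P\in W$.
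\end{algorithm}

\begin{theorem}\label{thm:aak}
Let $\|\sigma\|=1$, $r\ge1$ and $0<\delta\le\frac12$. There are $m=O(r^3\delta^{-6}\log(1/\delta))$ points $\xi_i\in\C^n$ and polynomials $\omega_i$ of degree $O(\log(r/\delta))$ such that
\[
\Big\|\sigma-\sum_{i=1}^m\omega_i\,\e_{\xi_i}\Big\|\le\varepsilon_r(\sigma)+\delta .
\]
\end{theorem}

\begin{proof}
At each step of Algorithm \ref{algo}, we have $\|P\|^2=\ip{\sigma}{P}$. If $\|P\|>\varepsilon_r(\sigma)+\delta$, then \eqref{eq:corr} gives $\|H_P\|_\op\ge\eta\|P\|$, so Theorem \ref{thm:inverse} applies. The step multiplies $\|P\|^2$ by at most $1-\eta^6/400$. The loop stops at the latest when $\|P\|\le\delta$, that is, after $O(\eta^{-6}\log(1/\delta))$ steps.
\end{proof}

No series of rank at most $r$ is closer to $\sigma$ than $\varepsilon_r(\sigma)$. The approximant above nearly reaches this error, although its own rank is in general larger than $r$.

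\begin{example}
Polynomial weights are needed in Theorem \ref{thm:aak}. For $\sigma=(y_1^2+\cdots+y_n^2)/\sqrt{2n}$, the first row and column of $H_\sigma$ carry half of $\|H_\sigma\|^2$, so $\varepsilon_2(\sigma)\le1/\sqrt2$. A sum of $m$ pure exponentials depends on $m$ linear forms only. Its distance to $\sigma$ is therefore at least $\sqrt{1-m/n}$, which tends to $1$ with $n$.
\end{example}

\section{Tensors with flattenings of small rank}

To remove the polynomial weights, we need to decompose tensors of logarithmic order. In this section, the tensors are arbitrary elements of a product $V_1\otimes\cdots\otimes V_d$ of finite-dimensional Hermitian spaces.

The \emph{flattening} of $T$ along $S\subset\{1,\ldots,d\}$ is $T$ viewed as a matrix whose rows are indexed by the factors in $S$. The \emph{spectral norm} $\|T\|_\spn$ is the maximum of $|\ip{T}{x_1\otimes\cdots\otimes x_d}|$ over unit vectors $x_i$. For $P\in\bigotimes V_i$ and $Q\in\bigotimes W_i$, the \emph{Kronecker product} $P\boxtimes Q$ is $P\otimes Q$ viewed as a tensor of order $d$ with factors $V_i\otimes W_i$.

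\subsection{A multiplicative norm}

\begin{definition}
Let $\mathcal M$ be the convex hull of the operators $X_1\otimes\cdots\otimes X_d$, where each $X_i$ is positive semidefinite on $V_i$ with Frobenius norm at most $1$. We set
\[
\Phi(P)=\max_{M\in\mathcal M}\ip{MP}{P}^{1/2},\qquad\Phi^*(T)=\max_{\Phi(P)\le1}|\ip TP| .
\]
\end{definition}

These are dual norms. We have $\Phi\le\|\cdot\|\le\Phi^*$, with equality when $d=1$. Factors of dimension one do not affect them. Expanding $P$ in eigenbases of the $X_i$ shows that $\|MP\|\le\|P\|_\spn$ for $M\in\mathcal M$. Hence
\begin{equation}\label{eq:sp}
\Phi(P)^2\le\|P\|\,\|P\|_\spn .
\end{equation}
The unit ball of $\Phi^*$ is the convex hull of the tensors $(X_1^{1/2}\otimes\cdots\otimes X_d^{1/2})Q$ with $\|Q\|\le1$ and $X_i$ as above. So if $a\otimes b$ is viewed as a tensor in which the factors of $a$ and $b$ are kept separate, then
\begin{equation}\label{eq:disjoint}
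\Phi^*(a\otimes b)\le\Phi^*(a)\,\Phi^*(b).
\end{equation}

Writing $|X|=(X^*X)^{1/2}$, the polar decomposition gives the inequality
\begin{equation}\label{eq:schwarz}
|\ip{Xa}{b}|^2\le\ip{|X|a}{a}\,\ip{|X^*|b}{b}.
\end{equation}
It shows that $\Phi(P)^2$ is also the maximum of $|\ip{(\bigotimes X_i)P}{P}|$ over all $X_i$ with $\|X_i\|\le1$. In other words, $\Phi(P)^2=\|P\boxtimes\bar P\|_\spn$. The next statement is thus the multiplicativity on conjugate pairs of \cite{Conj}. A proof is given in Section \ref{sec:mult}.

\begin{theorem}\label{thm:mult}
For all tensors $P,Q$ of order $d$, we have $\Phi(P\boxtimes Q)\le\Phi(P)\,\Phi(Q)$.
\end{theorem}

\subsection{Separating the factors}

Let $L=L_1\otimes\cdots\otimes L_d$ and $R=R_1\otimes\cdots\otimes R_d$. On $L\otimes R$, let $\Phi_{\mathrm c}$ be the norm for the $d$ coarse factors $L_i\otimes R_i$, and let $\Phi_{\mathrm f}$ be the norm for the $2d$ fine factors $L_i,R_i$. The key observation is that a single rank condition allows us to split all the coarse factors at once.

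\begin{proposition}\label{prop:cut}
Let $T\in L\otimes R$ with $\|T\|\le1$. Suppose that $T$, as a matrix with rows in $L$, is within $\varepsilon$ of a matrix of rank at most $r$. Let $\Phi^*_{\mathrm c}(T_1)\le K$, where $K\ge1$, and let $0<\eta\le\frac12$. Then there is a tensor $T_2$ with
\[
\|T-T_2\|\le\|T-T_1\|+\varepsilon+2\eta,\qquad
\Phi^*_{\mathrm f}(T_2)\le\frac{CK}{\eta}\Big(r\log\frac{rK}{\eta}\Big)^{3/2}.
\]
\end{proposition}

\begin{proof}
For $w\in L$, we have $(ww^*\otimes1)T_1=w\otimes b_w$, where $\ip{b_w}{Q}=\ip{T_1}{w\boxtimes Q}$. By Theorem \ref{thm:mult} and \eqref{eq:disjoint},
\begin{equation}\label{eq:contract}
\|b_w\|\le\Phi^*(b_w)\le K\Phi(w),\qquad\Phi^*_{\mathrm f}(w\otimes b_w)\le K\,\Phi(w)\,\Phi^*(w).
\end{equation}
Let $U\subset L$ be a space of dimension at most $r$ such that $T$ is within $\varepsilon$ of its projection on $U\otimes R$. We construct an operator which is nearly the identity on $U$ and is a sum of few terms $ww^*$ with $\Phi(w)\Phi^*(w)$ small.

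Let $J=O(\log(rK/\eta))$ be an integer with $2r^{3/2}K\,2^{-J/2}\sqrt{J+2}\le\eta^2$. For $0\le j\le J$, put $s_j=2^{-j}$ and $f_j(x)=s_j/(x+s_j)$. Let $(u_i)$ be an orthonormal basis of $U$. In the compact convex set $\mathcal M$ of $L$, choose $M$ minimizing $\sum_{i,j}\ip{f_j(M)u_i}{u_i}$. Differentiating in the direction of any $M'\in\mathcal M$ gives
\[
\sum_{i,j}s_j^{-1}\ip{M'f_j(M)u_i}{f_j(M)u_i}\le\sum_{i,j}\ip{s_jM(M+s_j)^{-2}u_i}{u_i}\le4r,
\]
because $\sum_j\min(s_j/x,x/s_j)\le4$ for $x>0$. Hence $\Phi(f_j(M)u)\le2\sqrt{rs_j}\,\|u\|$ for $u\in U$.

Put $f_{-1}=1$, $G_j=f_{j-1}(M)-f_j(M)$ for $0\le j\le J$, and $G_{J+1}=f_J(M)$. These positive semidefinite operators sum to $1$. For $j\le J$ and $u\in U$,
\begin{equation}\label{eq:G}
G_j\le M/s_j,\quad\Phi(G_ju)\le5\sqrt{rs_j}\,\|u\|,\quad\Phi(G_{J+1}u)\le2\sqrt{rs_J}\,\|u\|.
\end{equation}

Put $\beta=\eta/\sqrt{J+2}$. Let $E_j$ be the orthogonal projection on the span of the left singular vectors of $G_j^{1/2}|_U$ with singular value larger than $\beta$. Define
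\[
W_j=G_j^{1/2}E_jG_j^{1/2},\qquad W=\sum_{j=0}^{J+1}W_j .
\]
Then $0\le W\le1$, and for $u\in U$,
\[
\|(1-W)u\|^2\le\ip{(1-W)u}{u}=\sum_j\|(1-E_j)G_j^{1/2}u\|^2\le\eta^2\|u\|^2 .
\]
It follows that $\|T-(W\otimes1)T_1\|\le\varepsilon+\eta+\|T-T_1\|$.

Each $W_j$ is a sum of at most $r$ terms $ww^*$, where $w=G_j^{1/2}e=G_ju$ with $\|e\|=1$, $u\in U$ and $\|u\|\le1/\beta$. For $j\le J$, the bounds \eqref{eq:G} give $\Phi(w)\le5\sqrt{rs_j}/\beta$. They also give $\Phi^*(w)\le s_j^{-1/2}$, since $|\ip wP|^2\le\ip{G_jP}{P}\le\Phi(P)^2/s_j$. By \eqref{eq:contract}, the tensor $T_2=\sum_{j\le J}(W_j\otimes1)T_1$ satisfies
\[
\Phi^*_{\mathrm f}(T_2)\le5(J+1)\,r^{3/2}K/\beta .
\]
For $j=J+1$ we use $\|w\|\le1$. By \eqref{eq:contract} and the choice of $J$, the omitted term has norm $\|(W_{J+1}\otimes1)T_1\|\le2rK\sqrt{rs_J}/\beta\le\eta$.
\end{proof}

We say that $S_1,\ldots,S_p\subset\{1,\ldots,d\}$ \emph{separate the factors} if, for any two distinct indices, some $S_\ell$ contains exactly one of them. The binary digits of $0,\ldots,d-1$ give such a family with $p=\lceil\log_2d\rceil$.

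\begin{theorem}\label{thm:tensor}
Let $T$ be a tensor of order $d\ge2$ with $\|T\|\le1$, and let $S_1,\ldots,S_p$ separate the factors. Suppose that the flattening along $S_\ell$ is within $\varepsilon_\ell$ of a matrix of rank at most $r$. Put $\varepsilon=\sum_\ell\varepsilon_\ell$. For $0<\delta\le\frac12$ and $K=(rp/\delta)^{Cp}$, we have
\begin{equation}\label{eq:dual}
|\ip TP|\le(\varepsilon+\delta)\|P\|+K\|P\|_\spn\qquad\text{for all }P.
\end{equation}
Consequently, $T$ is within $\varepsilon+2\delta$ of a sum of at most $\lceil4K^2/\delta^2\rceil$ tensors of rank one, with mass at most $K$.
\end{theorem}

\begin{proof}
For $0\le\ell\le p$, group the factors according to their membership in $S_1,\ldots,S_\ell$. This makes $T$ a tensor of order $2^\ell$, where an empty group stands for the factor $\C$. Let $\Phi_\ell$ be the corresponding norm. Then $\Phi_0=\|\cdot\|$ and $\Phi_p=\Phi$. The passage from $\ell-1$ to $\ell$ splits every group along $S_\ell$, which is the situation of Proposition \ref{prop:cut}.

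Start from $T$ itself and apply the proposition $p$ times with $\eta=\delta/(4p)$. Put $B=rp/\eta\ge8$. If the bound on $\Phi^*_{\ell-1}$ is $B^{c(\ell-1)}$, the next step multiplies it by $O\big((r\,c\,p\log B)^{3/2}/\eta\big)$. This is at most $B^c$ when $c$ is a large enough absolute constant. We obtain $T'$ with
\[
\|T-T'\|\le\varepsilon+\delta/2,\qquad\Phi^*(T')\le B^{cp}.
\]
By \eqref{eq:sp},
\[
|\ip{T'}{P}|\le B^{cp}\sqrt{\|P\|\,\|P\|_\spn}\le\frac\delta2\|P\|+\frac{B^{2cp}}{2\delta}\|P\|_\spn .
\]
This proves \eqref{eq:dual}. The last assertion follows from Lemma \ref{lem:maurey}.
\end{proof}

\subsection{Proof of multiplicativity}\label{sec:mult}

We begin with a lemma in which the dimension of the factors is fixed.

\begin{lemma}\label{lem:test}
For $b\ge2$ and $\delta>0$, there is $\varepsilon>0$ with the following property for all large $m$. If $Y\in(\C^b)^{\otimes m}$ is a unit tensor and all its flattenings have operator norm at least $e^{-\varepsilon m}$, then $\|Y\|_\spn\ge e^{-\delta m}$.
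\end{lemma}

\begin{proof}
Let $(A_a)$ be an orthonormal basis of the traceless Hermitian $b\times b$ matrices, and let $\theta=1/(2b)$. Let $K_1,\ldots,K_m$ be independent copies of $K=1+\theta\sum_a\pm A_a$, with independent uniform signs. Then $\frac12\le K\le\frac32$. Moreover $\E\,K\otimes K=(1-\theta^2/b)+\theta^2\,\mathrm{sw}$, where $\mathrm{sw}$ exchanges the two factors.

For $J\subset\{1,\ldots,m\}$, let $K_J=\bigotimes_{l\in J}K_l$, extended by the identity, and let $Q_J=\ip{K_JY}{Y}$. Let $\rho_S$ be the partial trace of $YY^*$ onto the factors in $S$, and put $c=1+\theta^2(1-1/b)$. By hypothesis,
\begin{equation}\label{eq:low}
\E\,Q_{\{1,\ldots,m\}}^2=\sum_S(1-\theta^2/b)^{m-|S|}\theta^{2|S|}\tr\rho_S^2\ge c^me^{-4\varepsilon m}.
\end{equation}

Now reveal the $K_l$ one at a time, in an adaptive order. Given those with index in $J$, let $Y_J=K_J^{1/2}Y/\sqrt{Q_J}$. For $l\notin J$, let $\rho_l'$ be the partial trace of $Y_JY_J^*$ onto the factor $l$. The conditional expectation of $Q_{J\cup\{l\}}^2$ is
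\[
Q_J^2\,\big(c-\theta^2(1-\tr\rho_l'^2)\big).
\]
Fix a small $\gamma>0$. Suppose that, whenever $|J|<\gamma m$, we could choose $l\notin J$ with $\tr\rho_l'^2\le1-\gamma$. Then the expectation in \eqref{eq:low} would be at most $c^me^{-\theta^2\gamma^2m/2}$. This is impossible if $8\varepsilon<\theta^2\gamma^2$.

So there is a tensor $Y_J$ with $|J|<\gamma m$ such that every $\rho'_l$, $l\notin J$, has an eigenvalue larger than $1-\gamma$. Use orthonormal bases which begin with the corresponding eigenvectors. By Markov's inequality, half of $\|Y_J\|^2$ is carried by basis tensors having at most $3\gamma m$ indices different from the first. There are at most $(eb/3\gamma)^{3\gamma m}$ of them. Since $Q_J\ge2^{-|J|}$ and $K_J\le(3/2)^{|J|}$, we get
\[
\|Y\|_\spn^2\ge\tfrac12\,3^{-\gamma m}(eb/3\gamma)^{-3\gamma m}.
\]
This exceeds $e^{-2\delta m}$ when $\gamma$ is small and $m$ is large.
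\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
We may assume that $\Phi(P)=\Phi(Q)=1$ and that all the factors are $\C^q$, $q\ge2$. A \emph{word of length $m$} is a Kronecker product $w$ of $m$ tensors, each equal to $P$ or $Q$. A tuple $X_1,\ldots,X_d$ of operators on $(\C^q)^{\otimes m}$ is \emph{$j$-admissible} if all $\|X_i\|\le1$ and if, for $i\le j$, $X_i$ is a tensor product of $m$ operators. Let $\lambda_j$ be the supremum of $|\ip{(\bigotimes X_i)w}{w}|^{1/m}$ over all words and all $j$-admissible tuples. It is finite, and by \eqref{eq:schwarz} positive semidefinite tuples suffice. We have $\lambda_d=1$ and $\lambda_0\ge\Phi(P\boxtimes Q)$. So it is enough to prove that $\lambda_j\ge\lambda:=\lambda_{j-1}$.

\emph{A nearly optimal projection.} Given a word $w$ of length $m$ and a positive semidefinite $(j-1)$-admissible tuple, define $G\ge0$ by
\[
\tr(GZ)=\ip{(X_1\otimes\cdots\otimes Z\otimes\cdots\otimes X_d)w}{w},
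\]
with $Z$ in position $j$. Let $\mathcal G_m$ be the set of these operators. The family $(\mathcal G_m)$ is closed under tensor products. For $0\le t\le\frac12$, let $\|G\|_{(t)}$ be the Schatten norm of exponent $(\frac12+t)^{-1}$, and let
\[
\ell(t)=\sup_m\ \sup_{G\in\mathcal G_m}\tfrac1m\log\|G\|_{(t)} .
\]
The function $\ell$ is convex, $\ell(0)=\log\lambda$, and $0\le\ell(t)-\ell(0)\le t\log q$. Let $h$ be its right derivative at $0$. Fix $\varepsilon>0$, and choose $0<t\le\frac14$ such that $\ell(2t)\le\log\lambda+2t(h+\varepsilon)$. Then $th\le\ell(t)-\log\lambda\le t(h+\varepsilon)$.

Let $g_1\ge g_2\ge\cdots$ be the eigenvalues of $G\in\mathcal G_m$. Comparison with the harmonic series gives an index $k$ with $g_kk^{1/2+t}\ge\|G\|_{(t)}/(1+m\log q)$. Put $v=g_k\sqrt k$. Taking tensor powers of a nearly optimal $G$, we obtain arbitrarily large $m$ with
\[
vk^t\ge\lambda^me^{mt(h-\varepsilon)},\qquad v\le\lambda^m,\qquad vk^{2t}\le\lambda^me^{2mt(h+\varepsilon)}.
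\]
Hence $k\ge e^{m(h-\varepsilon)}$ and $v\ge\lambda^me^{-4mt\varepsilon}$. Let $Y$ be $k^{-1/2}$ times the projection on the first $k$ eigenvectors of $G$. Then $\|Y\|=1$ and $G\ge vY$.

\emph{An inequality for subwords.} Let $S$ be a non-empty proper subset of the $m$ positions, and $S'$ its complement. If $\|Z\|\le1$ and $\rho$ is the partial trace of $ZZ^*$ onto $S$, we claim that
\begin{equation}\label{eq:sub}
|\tr(GZ)|^2\le\lambda^{2m}\,e^{t(h+\varepsilon)|S|}\,\|\rho\|_\op^{\,t}.
\end{equation}
Put $X_j=Z$, and write $w_S,w_{S'}$ for the subwords. Write the entries of $X_i$ as $X_i(\alpha\alpha',\beta\beta')$, where primed indices belong to $S'$. Let $\tilde X_i$ be the matrix with the same entries, with row index $\alpha$ and column index $(\alpha',\beta,\beta')$. With $R=\bar w_{S'}\boxtimes w_S\boxtimes w_{S'}$, we have $\tr(GZ)=\ip{(\bigotimes\tilde X_i)R}{w_S}$. By \eqref{eq:schwarz},
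\[
|\tr(GZ)|^2\le\ip{(\textstyle\bigotimes|\tilde X_i^*|)w_S}{w_S}\;\ip{(\bigotimes|\tilde X_i|)R}{R}.
\]
The tuple $(|\tilde X_i^*|)$ is $(j-1)$-admissible and $|\tilde X_j^*|=\rho^{1/2}$. By H\"older's inequality, the first factor is at most $e^{|S|\ell(t)}\|\rho\|_\op^t$.

In the second factor, exchange the row and column indices of each $|\tilde X_i|$ in the block $\bar w_{S'}$. This turns $R$ into the word $w_{S'}\boxtimes w_S\boxtimes w_{S'}$ and preserves Frobenius norms. If $i<j$ and $X_i=\bigotimes_lA_l$, the resulting operator is, up to relabelling the indices,
\[
\bigotimes_{l\in S'}A_l\ \otimes\ \bigotimes_{l\in S}|A_l|\ \otimes\ \bigotimes_{l\in S'}A_l^*/\|A_l\| .
\]
So the new tuple is $(j-1)$-admissible, and the second factor is at most $\lambda^{2m-|S|}$. This proves \eqref{eq:sub}.

\emph{The projection nearly factors.} Let $E$ be the spectral projection of the partial trace of $Y^2$ onto $S$, for the eigenvalues larger than $e^{-h|S|-10\varepsilon m}$. Define $E'$ in the same way for $S'$. Then
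\[
\operatorname{rank}(E\otimes E')\le e^{m(h+20\varepsilon)}\le k\,e^{21\varepsilon m}.
\]
Apply \eqref{eq:sub} to $Z=((1-E)\otimes1)Y$ with $S$, and to $Z=(E\otimes(1-E'))Y$ with $S'$. In both cases $|\tr(GZ)|^2\le\lambda^{2m}e^{-9t\varepsilon m}\le v^2/16$ for large $m$. As $\tr(GY)\ge v$ and $\|G\|\le\lambda^m$, we get
\[
\|(E\otimes E')Y\|\ge v/(2\lambda^m)\ge e^{-\varepsilon m}/2 .
\]
Since $Y=\sqrt k\,Y^2$, it follows for large $m$ that
\[
\frac{\tr\big(Y(E\otimes E')\big)}{\|E\otimes E'\|}=\frac{\sqrt k\,\|(E\otimes E')Y\|^2}{\|E\otimes E'\|}\ge e^{-13\varepsilon m}.
\]
This holds for every $S$. View $Y$ as a tensor in $(\C^{q^2})^{\otimes m}$, and let $\delta>0$. If $\varepsilon$ was chosen small enough, Lemma \ref{lem:test} gives a tensor product $Z$ of $m$ operators with $\|Z\|=1$ and $|\tr(YZ)|\ge e^{-\delta m}$. By \eqref{eq:schwarz} and the Cauchy--Schwarz inequality, $|\tr(YZ)|^2\le\tr(Y|Z|)\tr(Y|Z^*|)$, so we may take $Z\ge0$. Then
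\[
\tr(GZ)\ge v\tr(YZ)\ge\lambda^me^{-(\varepsilon+\delta)m}.
\]
Thus $\lambda_j\ge\lambda e^{-\varepsilon-\delta}$, where $\varepsilon$ and $\delta$ are arbitrarily small.
\end{proof}

\section{Decomposition into pure exponentials}

We identify a form $f$ of degree $d$ in $\F_1$ with the symmetric tensor whose entry at an index of content $\alpha$ is $f_\alpha/\sqrt{d!}$. This is an isometry, under which $(x\cdot\y)^d/\sqrt{d!}$ corresponds to $x^{\otimes d}$. Let $\mathrm{Cat}_i(f)$ be the flattening along $i$ factors, written in the orthonormal monomial bases of symmetric tensors. For any $\sigma\in\F_1$, comparing entries shows that
\begin{equation}\label{eq:block}
\text{the block of bidegree }(i,d-i)\text{ of }H_\sigma\text{ is }\ \Big(2^{-d}\binom di\Big)^{1/2}\,\mathrm{Cat}_i(\sigma^{(d)}).
\end{equation}

\subsection{The decomposition of $\sigma$}

The next proposition combines the two previous sections. The inverse theorem reduces the problem to one form of logarithmic degree, to which the tensor theorem applies.

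\begin{proposition}\label{prop:key}
Let $\|\sigma\|=1$, and let $u\in\F_{1/2}$ satisfy $\|u\|\le1$ and $\|\sigma[u]\|\ge\theta$. Suppose that $N=r/\theta\ge16$ and $\varepsilon_r(\sigma)\le N^{-C}$. Then $|\ip{u}{\he_\zeta}|\ge N^{-C\log\log N}$ for some $\zeta\in\C^n$.
\end{proposition}

\begin{proof}
Let $v=\sigma[u]/\|\sigma[u]\|$ and $P=\Delta^*(v\otimes u)$. Then $\|P\|\le1$ and $\ip\sigma P\ge\theta$. As $\varepsilon_r(\sigma)\le\theta/2$, inequality \eqref{eq:corr} gives $\|H_P\|_\op\ge1/(2N)$. By Theorem \ref{thm:inverse}, there are $\xi$ and $k=O(\log N)$ with $\|\Pi_{\xi,k}P\|\ge N^{-O(1)}$.

Put $p=\Pi_{\xi,k}v$. By the first part of Lemma \ref{lem:split},
\[
\|\Pi_{\xi,k}P\|^2=\ip{v\otimes u}{\Delta\Pi_{\xi,k}P}\le\|p\|\,\|\Pi_{\xi,k}P\|,
\]
so $\|p\|\ge N^{-O(1)}$. The series $Q=\Delta^*(p\otimes u)$ has norm at most one, and
\[
\ip\sigma Q=\ip{\sigma[u]}{p}=\|\sigma[u]\|\,\|p\|^2\ge N^{-O(1)}.
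\]
By the second part of Lemma \ref{lem:split}, $|\ip{\Pi_{\xi,l}\sigma}{Q}|$ is at least half of this quantity for some $l=O(\log N)$.

Applying $D_\xi^{-1}$ to all the series, we may assume $\xi=0$. This changes neither $\varepsilon_r(\sigma)$ nor the conclusion. There is then a degree $d\le l$ such that
\[
|\ip{\sigma^{(d)}}{Q^{(d)}}|\ge\kappa,\qquad\kappa=N^{-O(1)}.
\]
By \eqref{eq:block}, every flattening of $\sigma^{(d)}$ is within $2^{d/2}\varepsilon_r(\sigma)$ of a matrix of rank at most $r$. The exponents in $\kappa$ and $2^l=N^{O(1)}$ are absolute, so for $C$ large we have $d\,2^{d/2}\varepsilon_r(\sigma)\le\kappa/4$.

If $d\ge2$, apply Theorem \ref{thm:tensor} to $\sigma^{(d)}$ with $\lceil\log_2d\rceil=O(\log\log N)$ flattenings and accuracy $\kappa/4$. Inequality \eqref{eq:dual} gives
\[
\|Q^{(d)}\|_\spn\ge N^{-O(\log\log N)}.
\]
For $d\le1$ this bound is immediate. By the polarization formula, there is a unit vector $x$ with $|\ip{Q^{(d)}}{x^{\otimes d}}|\ge e^{-d}\|Q^{(d)}\|_\spn$. Now
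\[
\frac1{2\pi}\int_0^{2\pi}e^{-id\varphi}\,\he_{\sqrt d\,e^{i\varphi}x}\,d\varphi=\Big(\frac{e^{-d}d^d}{d!}\Big)^{1/2}\frac{(x\cdot\y)^d}{\sqrt{d!}},
\]
and $e^{-d}d^d/d!\ge1/(3d+3)$. Hence $|\ip{Q}{\he_\zeta}|\ge N^{-O(\log\log N)}$ for some $\zeta$. Finally, \eqref{eq:adj} gives $\ip{Q}{\he_\zeta}=\ip{p}{\he_\zeta}\ip{u}{\he_\zeta}$, where the first factor has modulus at most one.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $r\ge8$, $0<\delta\le\frac12$ and $N=r/\delta$. Let $\sigma$ be a series in any number $n$ of variables such that $\|\sigma\|=1$ and $\varepsilon_r(\sigma)\le N^{-C}$. Then there are $\xi_1,\ldots,\xi_m\in\C^n$ and $c_1,\ldots,c_m\in\C$ such that
\[
\Big\|\sigma-\sum_{i=1}^mc_i\,\he_{\xi_i}\Big\|\le\delta,\qquad m\le N^{C\log\log N},\qquad\sum_{i=1}^m|c_i|\le N^{C\log\log N}.
\]
In particular, this holds for every polynomial-exponential series of norm one and rank at most $r$.
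\end{theorem}

\begin{proof}
Let $\Delta\sigma=\sum_is_i\,a_i\otimes b_i$ be a singular value decomposition, with $s_1\ge s_2\ge\cdots$. Put $\theta=\delta/(12\sqrt r)$ and $I=\{i\le r:s_i\ge\theta\}$. The terms outside $I$ have a sum of norm at most $\varepsilon_r(\sigma)+\sqrt r\,\theta$.

Let $i\in I$, and let $u$ be a unit vector with $|\ip{a_i}{u}|\ge\theta$. Then
\[
\|\sigma[u]\|\ge|\ip{\Delta\sigma}{u\otimes b_i}|\ge\theta^2 .
\]
As $r/\theta^2=N^{O(1)}$, Proposition \ref{prop:key} applies when $C$ is large. So there is $K=N^{O(\log\log N)}$ such that
\[
|\ip{a_i}{u}|\le\theta\|u\|+K\sup_\zeta|\ip{\he_\zeta}{u}|\qquad\text{for all }u\in\F_{1/2}.
\]
By Lemma \ref{lem:maurey}, $a_i$ is within $2\theta$ of a sum $a_i'$ of at most $\lceil4K^2/\theta^2\rceil$ exponentials with mass at most $K$. The same argument gives $b_i'$, and $\|a_i\otimes b_i-a_i'\otimes b_i'\|\le5\theta$.

Put $g=\sum_{i\in I}s_i\,\Delta^*(a_i'\otimes b_i')$. Since $\sigma=\Delta^*\Delta\sigma$ and $\sum_{i\in I}s_i\le\sqrt r$,
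\[
\|\sigma-g\|\le\varepsilon_r(\sigma)+6\sqrt r\,\theta\le\delta .
\]
By \eqref{eq:adj}, $\Delta^*(\he_\zeta\otimes\he_{\zeta'})$ is a multiple of $\e_{(\zeta+\zeta')/2}$ of norm at most one. So $g$ is a sum of at most $r\lceil4K^2/\theta^2\rceil^2$ exponentials, with mass at most $\sqrt r\,K^2$.
\end{proof}

\subsection{Optimality}

The exponent $\log\log N$ comes from the $\log d$ flattenings of a tensor of order $d=O(\log N)$. It cannot be avoided. The following estimate adapts Derksen's computation of the nuclear norm of the determinant \cite{Der}.

\begin{proposition}\label{prop:det}
Let $\sigma=\det(y_{ij})_{1\le i,j\le k}/\sqrt{k!}$. Then $\|\sigma\|=1$ and $\sigma$ has rank at most $r=4^k$. Every sum of exponentials within $\frac12$ of $\sigma$ has mass at least
\[
\tfrac12\,k^{k/2}=r^{\Omega(\log\log r)} .
\]
\end{proposition}

\begin{proof}
The $k!$ monomials of the determinant are orthonormal. Its derivatives span the space of minors, of dimension $\binom{2k}{k}\le4^k$. For a $k\times k$ matrix $\xi$, Hadamard's inequality gives
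\[
|\ip{\he_\xi}{\sigma}|=\frac{|\det\xi|\,e^{-|\xi|^2/2}}{\sqrt{k!}}\le\frac{(|\xi|^2/k)^{k/2}e^{-|\xi|^2/2}}{\sqrt{k!}}\le\frac{e^{-k/2}}{\sqrt{k!}}\le k^{-k/2}.
\]
If $g=\sum c_i\he_{\xi_i}$ is within $\frac12$ of $\sigma$, then $\frac12\le|\ip g\sigma|\le k^{-k/2}\sum|c_i|$.
\end{proof}

Similarly, the normalized determinant tensor of order $d$ has flattenings of rank at most $2^d$ and spectral norm $1/\sqrt{d!}$. So the exponent $O(\log d)$ in the mass bound of Theorem \ref{thm:tensor} is also optimal.

\subsection{Truncated Hankel operators}

Moments $(\sigma_\alpha)_{|\alpha|\le d}$ define the form
\[
f=\sum_{|\alpha|\le d}\sigma_\alpha\,\frac{y_0^{\,d-|\alpha|}\,\y^\alpha}{(d-|\alpha|)!\,\alpha!}.
\]
Up to a scaling of rows and columns, $\mathrm{Cat}_i(f)$ is the truncated Hankel matrix $(\sigma_{\alpha+\beta})_{|\alpha|\le i,\,|\beta|\le d-i}$. For $\ell=y_0+\xi\cdot\y$, the form $\ell^d/d!$ has the moments of $\e_\xi$. The forms $\ell^{d-k}g$ with $\deg g=k$ have the moments of the elements of $\mathcal E_{\xi,k}$. Our results therefore give the following, with no flat extension hypothesis.

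\begin{corollary}\label{cor:trunc}
Let $f$ be a form of degree $d$ with $\|f\|=1$. Let $r\ge8$, $0<\delta\le\frac12$ and $N=(d+1)r/\delta$. Let $\varepsilon_i$ be the distance from $\mathrm{Cat}_i(f)$ to the matrices of rank at most $r$.
\begin{enumerate}
\item If $\varepsilon_i\le N^{-C}$ for all $i$, then $f$ is within $\delta$ of a sum of $d$-th powers of linear forms whose length and mass are at most $N^{C\log\log N}$.
\item In all cases, $f$ is within $\varepsilon_{\lfloor d/2\rfloor}+\delta$ of a sum of $N^{O(1)}$ terms $\ell_i^{d-k}g_i$, where the $\ell_i$ are linear and the $g_i$ have degree $k=O(\log N)$, $k\le d$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:block}, $H_f$ is the direct sum of the matrices $\mathrm{Cat}_i(f)$, with coefficients whose squares sum to one. Hence $\varepsilon_{(d+1)r}(f)\le\max_i\varepsilon_i$. For the first point, apply Theorem \ref{thm:main} and take components of degree $d$. This increases neither the error nor the mass.

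For the second point, let $P$ be a form of degree $d$ and $i=\lfloor d/2\rfloor$. By \eqref{eq:block}, $\|\mathrm{Cat}_i(P)\|_\op\le\sqrt{d+1}\,\|H_P\|_\op$. As in \eqref{eq:corr},
\[
|\ip fP|\le\sqrt{(d+1)r}\,\|H_P\|_\op+\varepsilon_i\|P\|.
\]
Run Algorithm \ref{algo} with threshold $\varepsilon_i+\delta$ and $\eta=\delta/\sqrt{(d+1)r}$, adding to $W$ only the component of degree $d$ of $\Pi_{\xi,k}P$. This component has the same product with $P$ and no larger norm. It is of the form $(\xi\cdot\y)^{d-k}g$ if $k\le d$, and for $k>d$ the assertion is trivial. The count of Theorem \ref{thm:aak} applies unchanged.
\end{proof}

\end{document}
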